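\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\defe}{def}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fL}{\mathfrak L}
\newcommand{\reg}{\mathrm{reg}}

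\begin{document}
\title{The dimension of affine Deligne-Lusztig varieties for difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the nonemptiness and the dimension of the affine Deligne-Lusztig varieties in which the Frobenius is replaced by an arbitrary continuous automorphism of infinite order of $\C((t))$ over $\C$. This covers $q$-difference equations and additive difference equations, for every complex connected reductive group and without any regularity assumption.
\end{abstract}
\maketitle

\section{Introduction}
Let $L=\C((t))$ and $\cO=\C[[t]]$. Let $\sigma$ be a continuous $\C$-algebra automorphism of $L$ of infinite order. The classical examples are $\sigma(t)=qt$, where $q$ is not a root of unity, and $\sigma(t)=t/(1+t)$, which is the shift $z\mapsto z+1$ in the coordinate $z=1/t$.

Let $G$ be a connected reductive group over $\C$ with Lie algebra $\fg$. Fix a maximal torus $T$ and a Borel subgroup containing it. Write $\ft=\Lie T$, $W$ for the Weyl group, $2\rho$ for the sum of the positive roots, and $K=G(\cO)$. To $b\in G(L)$ and a dominant coweight $\mu$ we attach the locally closed subset
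$$X_\mu(b)=\{g\in G(L)/K\mid g^{-1}b\sigma(g)\in Kt^\mu K\}$$
of the affine Grassmannian. For $G=GL_n$, the element $b$ is the matrix of a formal linear difference equation, and $X_\mu(b)$ is the variety of lattices in which the equation has elementary divisors $t^{\mu_1},\dotsc,t^{\mu_n}$.

We need three invariants of the $\sigma$-conjugacy class of $b$. The first is the class $\kappa(b)\in\pi_1(G)$ of its connected component. The second is the Newton point $\nu=\lim \mu_n/n$, where $\mu_n$ is the dominant coweight with $b\sigma(b)\dotsm\sigma^{n-1}(b)\in Kt^{\mu_n}K$. For the third, let $\Phi=\Ad(b)\sigma$ act on $\fg(L)$. The vectors whose orbit under $\Phi^{\Z}$ is bounded form an $L$-subspace. Choose a $\Phi$-stable lattice $\Lambda$ in this subspace containing all fixed vectors, and put
$$c(b)=\dim_\C\Lambda/(\Phi-1)\Lambda,\qquad c(\sigma)=\dim_\C\cO/(\sigma-1)\cO.$$
We will see that these invariants are well defined and finite.

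\begin{thm}\label{thm1}
The variety $X_\mu(b)$ is nonempty if and only if $\kappa(b)=\kappa(t^\mu)$ and $\nu\preceq\mu$ in the dominance order. In this case
$$\dim X_\mu(b)=\langle\rho,\mu-\nu\rangle+\frac12\bigl(c(b)-c(\sigma)\rk G\bigr).$$
\end{thm}

For $\sigma(t)=qt$ the last term is $\frac12(\dim_\C\fg(L)^\Phi-\rk G)$, see Corollary \ref{korq}.

Theorem \ref{thm1} is deduced from a statement about the affine flag variety. Let $I\subset K$ be the standard Iwahori subgroup. For $w$ in the extended affine Weyl group $\widetilde W$ let
$$X_w(b)=\{g\in G(L)/I\mid g^{-1}b\sigma(g)\in IwI\}.$$
Let $G'$ be the split group over a finite field $\mathbb F_p$ with the root datum of $G$. There is an element $b'\in G'(\overline{\mathbb F}_p((t)))$ with the same invariants $\kappa$ and $\nu$ as $b$. We write $X'_w(b')$ and $X'_\mu(b')$ for the usual affine Deligne-Lusztig varieties, formed with the Frobenius. The defect $\defe(b')$ is $\rk G$ minus the split rank of the Frobenius centralizer of $b'$.

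\begin{thm}\label{thm2}
For every $w\in\widetilde W$, the variety $X_w(b)$ is nonempty if and only if $X'_w(b')$ is. In this case
$$\dim X_w(b)=\dim X'_w(b')+\frac12\bigl(c(b)-c(\sigma)\rk G+\defe(b')\bigr).$$
\end{thm}

For the Frobenius, the dimension formula was conjectured by Rapoport and proved by G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR} together with Viehmann \cite{V}. For $\sigma=\mathrm{id}$ and regular semisimple $b$ one obtains the generalized affine Springer fibers of Kottwitz and Viehmann \cite{KV}. Their dimension was found by Bouthier and Chi (see \cite{Chi}), extending the formula of Kazhdan, Lusztig and Bezrukavnikov \cite{KL}, \cite{Be}. In that setting He \cite{He2} proved the comparison on which Theorem \ref{thm2} is modeled. For $\sigma(t)=qt$, the $\sigma$-conjugacy classes were studied by Baranovsky and Ginzburg \cite{BG} and by Liu \cite{Liu}, and the analogy with the Frobenius is discussed by Fang and He \cite{FH}. We know of no earlier dimension formula for $X_\mu(b)$ when $\sigma$ is $\C$-linear of infinite order. In contrast to the Frobenius case, $\kappa$ and $\nu$ determine neither the class of $b$ nor the dimension. In contrast to the case $\sigma=\mathrm{id}$, the dimension is finite for every $b$, and the centralizer of $b$ is in general too small to have an open orbit, even for $\mu=0$.

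The proof proceeds as follows. As in \cite{He1} and \cite{He2}, the reduction method of Deligne and Lusztig leads to the fixed points of $b\sigma$ on the affine flag variety of a Levi subgroup. We identify these with the zeros of a formal connection on the flag variety of a twisted loop group. In the untwisted case such zero sets were introduced by Frenkel and Zhu \cite{FZ}, who showed that they are finite-dimensional and contain regular points. We need their exact dimension. We compute it by following the regular points through a sequence of shearing transformations. This use of $\mathfrak{sl}_2$-triples goes back to the reduction theory of Babbitt and Varadarajan \cite{BV}, and resembles the descent and recovery method of Waldspurger and DeBacker \cite{DB}.

In the last section we show that $X_\mu(b)$ need not be equidimensional, and that the centralizer of $b$ can have infinitely many orbits on the components of maximal dimension.

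\section{Notation and conventions}\label{sec2}

All spaces below are countable unions of complex varieties inside an ind-scheme. The dimension is the supremum of the dimensions of these varieties, and $\dim\emptyset=-\infty$. Since $\C$ is uncountable, this does not depend on the presentation. Moreover, if a morphism is surjective on points and all its fibers have dimension $n$, then the dimensions of source and target differ by $n$. A subset of a homogeneous space of a loop group has \emph{uniform dimension} $n$ if each of its nonempty intersections with a connected component of that space has dimension $n$.

Let $D$ be a $\C$-linear endomorphism of a finite-dimensional $L$-vector space. Assume that $\ker D$ is finite-dimensional and that $D$ preserves arbitrarily large lattices. An endomorphism of a finite-dimensional space has index zero, so $D$ has the same index on all stable lattices. Hence
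$$c(D)=\dim\Lambda/D\Lambda$$
is the same for all stable lattices $\Lambda\supset\ker D$, and it bounds $\dim\Lambda/D\Lambda$ for all other stable lattices.

Write $\widetilde W=W_a\rtimes\Omega$, where $\Omega$ is the abelian group of elements of length zero, and let $\mathbb S$ be the set of simple reflections of $W_a$. The automorphism $\sigma$ preserves $I$ and acts trivially on $\widetilde W$. For $x\in\widetilde W$ define $\nu_x\in X_*(T)_\Q$ by $x^n=t^{n\nu_x}$ for sufficiently divisible $n$. By the \emph{invariants} of $x$ we mean $\kappa(x)$ and the dominant conjugate of $\nu_x$. The element $x$ is \emph{straight} if $\ell(x^n)=n\ell(x)$ for all $n\geq0$.

If $\Sigma\subset\mathbb S$ generates a finite group $W_\Sigma$, let $P_\Sigma\supset I$ be the corresponding parahoric subgroup. A \emph{standard triple} $(x,\Sigma,u)$ consists of such a set $\Sigma$, a straight element $x$ permuting the simple affine roots in $\Sigma$, and an element $u\in W_\Sigma$. We write $w\to sws$ if $s\in\mathbb S$ and $\ell(sws)\leq\ell(w)$. We use the following known results.

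\begin{thm}\label{known}
\begin{enumerate}
\item Every $w\in\widetilde W$ is joined by a chain of arrows to an element $ux$ with $(x,\Sigma,u)$ a standard triple.
\item Two straight elements with the same invariants are related by length-preserving arrows and conjugations by elements of $\Omega$.
\item For a standard triple, $X'_{ux}(b')$ is nonempty if and only if $b'$ has the invariants of $x$. Then $\dim X'_{ux}(b')=\ell(u)$ and $\defe(b')=\rk G-\dim\ft^x$.
\item $X'_\mu(b')$ is nonempty if and only if $\kappa(b')=\kappa(t^\mu)$ and $\nu\preceq\mu$. Then its dimension is $\langle\rho,\mu-\nu\rangle-\frac12\defe(b')$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are due to He and Nie \cite{HN}. For (3) see \cite{He1}, and \cite{Ko} for the defect. For (4) see \cite{Ga}, \cite{GHKR} and \cite{V}.

\section{Reduction to elements of length zero}

The first lemma is the method of Deligne and Lusztig \cite{DL}, in the affine form of \cite{GH}.

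\begin{lemma}\label{lemdl}
Let $s\in\mathbb S$. If $\ell(sws)=\ell(w)$, then $\dim X_w(b)=\dim X_{sws}(b)$. If $\ell(sws)=\ell(w)-2$, then
$$\dim X_w(b)=1+\max\{\dim X_{sws}(b),\dim X_{sw}(b)\}.$$
The same relations hold for the varieties $X'_w(b')$.
\end{lemma}
\begin{proof}
The bijection $\gamma=b\sigma$ of $G(L)/I$ preserves relative positions, and $X_w(b)$ consists of the points $y$ such that $(y,\gamma y)$ is in position $w$. We may assume $sws\neq w$ and, exchanging $w$ and $sws$ if necessary, $sw<w$. For $y\in X_w(b)$ let $y_1$ be the unique point such that $(y,y_1)$ is in position $s$ and $(y_1,\gamma y)$ in position $sw$. In the first case $y\mapsto y_1$ is a bijective morphism onto $X_{sws}(b)$.

In the second case let $y_2$ be the point such that $(y_1,y_2)$ is in position $sws$ and $(y_2,\gamma y)$ in position $s$. The locus where $\gamma y_1=y_2$ maps onto $X_{sws}(b)$ with fibers $\mathbb P^1\setminus\{y_1\}$. Its complement maps onto $X_{sw}(b)$ with fibers $\mathbb P^1\setminus\{y_1,\gamma^{-1}y_2\}$. The argument for the Frobenius is the same.
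\end{proof}

Let $(x,\Sigma,u)$ be a standard triple. Let $M$ be the centralizer of $\nu_x$. Let $N$ and $\overline N$ be generated by the root groups with $\langle\alpha,\nu_x\rangle>0$ and $\langle\alpha,\nu_x\rangle<0$, respectively. Put $P=P_\Sigma$. Subscripts denote intersections, so $P_M=P\cap M(L)$.

As $x$ is straight, a positive affine root made negative by $x$ is also made negative by $x^n=t^{n\nu_x}$, and similarly for $x^{-1}$. Therefore
\begin{equation}\label{eqfund}
xI_Mx^{-1}=I_M,\qquad xI_Nx^{-1}\subset I_N,\qquad x^{-1}I_{\overline N}x\subset I_{\overline N}.
\end{equation}
In particular $x$ has length zero for $M$. Some power $t^{n\nu_x}$ fixes the roots in $\Sigma$, so they are affine roots of $M$. Hence $P=I_NP_MI_{\overline N}=I_{\overline N}P_MI_N$, and $x$ normalizes $P_M$. The next lemma is a Hodge-Newton decomposition, compare \cite{KV} and \cite{He2}.

\begin{lemma}\label{lemhn}
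\begin{enumerate}
\item Every element of $PxP$ is $\sigma$-conjugate under $P$ to an element of $P_Mx$.
\item If $b\in P_Mx$, then $M(L)/I_M\to G(L)/I$ induces a bijection $X^M_{ux}(b)\to X_{ux}(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (\ref{eqfund}) we have $PxP=I_NP_MxI_{\overline N}$ and $(PxP)^n=Px^nP$. Let $y\in PxP$ and $Q=MN$. In $(G/Q)(L)$, with a $t$-adic metric, consider the $P$-orbit $E$ of the base point. It is also the $I_{\overline N}$-orbit. Thus it is complete and stable under $\sigma^{\pm1}$ and $x^{-1}$. The nested sets $(y\sigma)^{-n}E$ are $P$-translates of the sets $x^{-n}E$, so their diameters tend to $0$. Hence $y\sigma$ has a fixed point in $E$, and after $\sigma$-conjugation under $P$ we have $y\in Q(L)$.

Now apply the same argument to $M\overline N$ and the positive powers of $y\sigma$. After a further $\sigma$-conjugation under $I_N$ we obtain $y\in M(L)\cap PxP=P_Mx$.

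(2) Let $V$ be a faithful representation of $G$ with weight spaces $V_k$ for $\nu_x$. Let $m\in P_Mx$. For all multiples $n$ of a suitable integer we have $(m\sigma)^n\in P_Mt^{n\nu_x}\sigma^n$. So $V_k\otimes L$ consists of the vectors $v$ for which $t^{-nk}(m\sigma)^nv$ is bounded as $n\to\pm\infty$. It follows that any element of $G(L)$ which $\sigma$-conjugates one element of $P_Mx$ to another lies in $M(L)$.

Together with (1) this shows that each point of $X_{ux}(b)$ has a representative in $M(L)P=M(L)I$. The assertion follows, since $M(L)\cap IuxI=I_MuxI_M$.
\end{proof}

\begin{kor}\label{korst}
For every $b\in G(L)$ the limit $\nu$ exists, and there is a straight element with invariants $\kappa(b)$ and $\nu$. For every such straight element $x$, the element $b$ is $\sigma$-conjugate into $I_Mx$.
\end{kor}
\begin{proof}
Some $X_w(b)$ is nonempty. By Theorem \ref{known}(1) and Lemma \ref{lemdl} we may assume $w=ux$ for a standard triple, and then $b\in P_Mx$ by Lemma \ref{lemhn}. Thus $b$ has the invariants of $x$. The automorphism induced by $b\sigma$ on the reductive quotient of $P_M$ fixes a Borel subgroup, so $X_x(b)\neq\emptyset$. By Theorem \ref{known}(2) and Lemma \ref{lemdl}, this holds for all straight $x$ with these invariants. Now apply Lemma \ref{lemhn}(1) with $\Sigma=\emptyset$.
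\end{proof}

For $b\in I_Mx$ the subspace used to define $c(b)$ is $(\Lie M)(L)$, and the lattices $t^{-n}\Lie I_M$ are $\Phi$-stable.

To pass from $x$ to $ux$ we need a fact about Lusztig's varieties in a finite flag variety. We prove it by Steinberg's method of counting triples.

\begin{lemma}\label{lemfin}
Let $\phi$ be an automorphism of a complex connected reductive group $\overline G$. Let $Y_u$ be the variety of Borel subgroups $B'$ such that $(B',\phi B')$ is in position $u$. Then $\dim Y_u\leq\ell(u)+\dim Y_1$. If $Y_1$ is finite, then $\dim Y_u=\ell(u)$.
\end{lemma}
\begin{proof}
We may assume that $\overline G$ is adjoint. Let $B\in Y_1$ have unipotent radical $U$. Let $r_0$ be the dimension of the fixed group of $\phi$ on $B/U$, and let $C\subset\Aut(\overline G)$ be the $\overline G$-conjugacy class of $\phi$. The dimension formula of Steinberg and Spaltenstein \cite{Sp} states that
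\begin{equation}\label{eqsp}
2\dim Y_1=\dim\overline G-\dim C-r_0.
\end{equation}
The set $A$ of elements of $C$ fixing $B$ has dimension $\dim C+\dim Y_1-\dim U$. Its elements all have the same eigenvalues on $\Lie\overline G$. So modulo $U$ they lie in finitely many orbits of the torus $B/U$, and $\dim UA\leq\dim B-r_0$.

Consider the pairs $(a,B')$ with $a\in UA$ and $(B',aB')$ in position $u$. Let $B'$ lie in a Bruhat cell of dimension $l$. Then $a\mapsto aB'$ maps each coset $Ua$ onto a Bruhat cell of dimension $l$, with fibers of dimension $\dim U-l$. The admissible values of $aB'$ form a set of dimension at most $\ell(u)$. Hence the variety of pairs has dimension at most $\dim UA+\ell(u)$. Restricting to $a\in A$ gives
$$\dim A+\dim Y_u\leq\dim B-r_0+\ell(u).$$
By (\ref{eqsp}) this is the first assertion.

The nonempty variety $\bigcup_{v\leq u}Y_v$ is the intersection of the graph of $\phi$ with a subvariety of codimension $\dim U-\ell(u)$ in the smooth variety $(\overline G/B)^2$. So its dimension is at least $\ell(u)$. If $Y_1$ is finite, the $Y_v$ with $v<u$ have smaller dimension. This proves the second assertion.
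\end{proof}

\section{Zeros of formal connections}

\begin{definition}
A \emph{graded group} is a complex connected reductive group $H$ with an automorphism $\theta$ of finite order. For $a\in\Q$ let $\fh_a\subset\fh=\Lie H$ be the eigenspace for the eigenvalue $e^{2\pi ia}$. Let $H_0$ be the identity component of $H^\theta$, and choose a maximal torus and a Borel subgroup $T_0\subset B_0\subset H_0$. Let $\overline L$ be the field of Puiseux series. The \emph{loop group} $\cH$ consists of the elements of $H(\overline L)$ on which $\theta$ and the substitution $t^a\mapsto e^{2\pi ia}t^a$ agree.
\end{definition}

The Lie algebra $\fL$ of $\cH$ consists of the series $\sum X_at^a$ with $X_a\in\fh_a$. The subspaces $\fL_{>d}$ and $\fL_{\geq d}$ are defined by restricting the exponents. Put
$$\cH_{>0}=\exp\fL_{>0},\qquad\cI=B_0\cH_{>0},\qquad\cP=H_0\cH_{>0}.$$
Then $\cH$ is the loop group of a connected reductive group over $L$, with Iwahori subgroup $\cI$ and parahoric subgroup $\cP$. The connected components of $\cH/\cI$ are products of flag varieties of affine Kac-Moody groups, see \cite{Kac}, Chapter 8, and \cite{PR}.

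A \emph{connection of order} $r\in\Z_{\geq0}$ is an operator $\nabla=\xi+A$ with $\xi=t^{r+1}\frac{d}{dt}$ and $A\in\fL$. The group $\cH$ acts by $g^{-1}\nabla g=\xi+g^{-1}\xi(g)+\Ad(g^{-1})A$. A connection defines a vector field on $\cH/\cI$, with zero set
$$X(\nabla)=\{g\in\cH/\cI\mid g^{-1}\nabla g\in\xi+\Lie\cI\}.$$
Assume that this set is nonempty. Then $\xi+\ad A$ preserves arbitrarily large lattices in $\fL$. Its kernel has dimension at most $\dim\fh$, and its cokernel on a stable lattice is finite-dimensional by the formal index theorem \cite{Ma}. We write $c(\nabla)$ for its invariant from Section \ref{sec2}, and $h(\nabla)$ for the dimension of its kernel.

\begin{thm}\label{thm3}
If $X(\nabla)$ is nonempty, it has uniform dimension
$$\tfrac12\bigl(c(\nabla)-r\rk H-\rk H_0\bigr).$$
\end{thm}

The proof occupies this section and the next. Let $X^{\reg}(\nabla)$ be the set of $g\in\cH/\cP$ such that $g^{-1}\nabla g\in\xi+Y+\fL_{>0}$ for some regular element $Y$ of $\fh_0$. The following lemma adapts an argument of Kazhdan and Lusztig \cite{KL}, which is also used in \cite{FZ}.

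\begin{lemma}\label{lemreg}
In each connected component, $X(\nabla)$, its image in $\cH/\cP$, and $X^{\reg}(\nabla)$ have the same dimension.
\end{lemma}
\begin{proof}
A tangent vector to $X(\nabla)$ at $g$ lies in the kernel of $g^{-1}\nabla g$ on $\fL/\Lie\cI$. By the snake lemma this kernel has dimension at most $h(\nabla)+c(\nabla)$. So in a component $F$ meeting $X(\nabla)$, the dimension $n$ of $X(\nabla)$ is finite. For an $n$-dimensional closed subvariety $Z\subset X(\nabla)\cap F$ consider the polynomial $p_Z(\omega)=\int_Z\omega^n$ on $H^2(F,\Q)$. Let $V$ be the set of common zeros of all $p_Z$.

Let $\pi$ be the $\mathbb P^1$-fibration of $F$ attached to a simple reflection $s$, and let $\alpha$ be the first Chern class of its relative tangent bundle. Then $s\omega=\omega-k\alpha$, where $k$ is the degree of $\omega$ on the fibers. The classes $\omega-\frac k2\alpha$ and $\alpha^2$ come from the base. Hence there are classes $\beta,\beta'$ with
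$$\omega^n+(s\omega)^n=\pi^*\beta,\qquad\omega^n-(s\omega)^n=\alpha\,\pi^*\beta'.$$
If $\dim\pi(Z)<n$, then $p_Z(\omega)+p_Z(s\omega)=0$. Otherwise $Z\to\pi(Z)$ has some finite degree $m$. On $\pi^{-1}\pi(Z)$ the vector field is vertical, and it is nonzero because $n$ is maximal. Its divisor $D$ has class $\alpha$ and is supported in $X(\nabla)$. Thus
$$p_Z(\omega)+p_Z(s\omega)=m\int_{\pi(Z)}\beta=m\int_D\omega^n.$$
In both cases $\omega\in V$ implies $p_Z(s\omega)=0$. So $V$ is stable under the affine Weyl group.

Let $\omega$ be the pullback of an ample class from $\cH/\cP$. It has positive level on every simple factor. Its orbit under the translations is therefore Zariski dense in the affine space of classes with the same levels (\cite{Kac}, 6.5). That space contains an ample class, at which all $p_Z$ are positive. Hence $\omega\notin V$, which means that some $Z$ has $n$-dimensional image in $\cH/\cP$.

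The fiber of $X(\nabla)$ over a point with $g^{-1}\nabla g\in\xi+Y+\fL_{>0}$ is the variety of Borel subalgebras of $\fh_0$ containing $Y$. It is nonempty, and it is finite exactly when $Y$ is regular. It must be finite over a general point of the image of $Z$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemr0}
Theorem \ref{thm3} holds for $r=0$, and in this case $c(\nabla)=h(\nabla)$.
\end{lemma}
\begin{proof}
We may assume $A\in\Lie\cI$. Then $\nabla$ is bijective on $\fL_{\geq a}$ for large $a$, so $c(\nabla)=h(\nabla)$.

Take the Jordan decomposition $\nabla=\nabla_s+\nabla_n$ in the Lie algebra of the pro-algebraic group $\cI\rtimes\mathbb G_m$. After conjugation under $\cI$ we have $\nabla_s=\xi+A_0$ with $A_0\in\Lie T_0$. Evaluation at $t=1$ identifies the centralizer of $\nabla_s$ in $\fL$ with the fixed algebra of the semisimple automorphism $\theta\exp(2\pi i\ad A_0)$ of $\fh$. So it is the Lie algebra of a connected reductive subgroup $Z\subset\cH$ with maximal torus $T_0$.

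Each Bruhat cell of $\cH/\cI$ is a product of affine root groups on which $\nabla_s$ acts linearly, and the zeros of $\nabla_s$ form the product of those contained in $Z$. Hence the zero set of $\nabla_s$ is a countable union of copies of the flag variety of $Z$. In each copy, $X(\nabla)$ is the Springer fiber of $\nabla_n\in\Lie Z$. The centralizer of $\nabla_n$ in $\Lie Z$ is $\ker\nabla$. So this Springer fiber has dimension $\frac12(h(\nabla)-\rk H_0)$.
\end{proof}

\section{Shearing}

Let $\lambda$ be a rational cocharacter of $H_0$, and let $\fh_{a,k}$ be its weight space of weight $k$ in $\fh_a$. Conjugation by $t^\lambda$ identifies $\cH$ with the loop group of a new grading of $H$, in which $\fh_{a,k}$ has degree $a+k$. It takes $\xi+A$ to $\xi-t^r\lambda+\Ad(t^\lambda)A$. We call this \emph{shearing by $\lambda$}.

Shearing does not affect the statement of Theorem \ref{thm3}. Indeed, we may assume that $\lambda$ takes values in $T_0$, which is then a maximal torus of $H_0$ for both gradings. The two Iwahori subgroups are conjugate by a representative $n$ of an affine Weyl group element with $n^{-1}\xi(n)\in t^r\Lie T_0$, and right multiplication by $n$ identifies the two zero sets.

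Let $f\in\fh_d$ be a regular nilpotent element of $\fh$. By the graded Jacobson-Morozov theorem it lies in an $\mathfrak{sl}_2$-triple with semisimple element in $\fh_0$ and opposite nilpotent element $e\in\fh_{-d}$. Let $\lambda$ be the associated rational cocharacter, scaled so that $f$ has weight $1$. All its weights on $\fh$ are integers. (If $H$ is a torus, then $f$, $e$ and $\lambda$ are zero.) Put
$$U^+=\exp\fh_{0,>0},\qquad U^-=\exp\fh_{0,<0},\qquad S=f+\fh^e_d,$$
where $\fh^e$ is the centralizer of $e$.

By Kostant \cite{Kos}, the slice $f+\fh^e$ consists of regular elements and meets each regular orbit once. Moreover, conjugation gives an isomorphism from its product with the unipotent group of negative weights onto the sum of $f$ and the nonpositive weight spaces. Taking fixed points under $\theta$, twisted by $e^{-2\pi id}$ on $\fh$, we obtain
\begin{equation}\label{eqkos}
U^-\times S\cong f+\fh_{d,\leq0}.
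\end{equation}

\begin{lemma}\label{lemslice}
Suppose that $d$ is an integer, so that $f\in\fh_0$. For a connection $\nabla$ of any order, the set
$$X_S(\nabla)=\{g\in\cH/\cH_{>0}\mid g^{-1}\nabla g\in\xi+S+\fL_{>0}\}$$
maps onto $X^{\reg}(\nabla)$ with fibers of dimension $\rk H_0$.
\end{lemma}
\begin{proof}
The elements $Y\in\fh_0$ that are regular in $\fh$ form a nonempty open set on which $\ad Y$ has constant rank. By semicontinuity it has constant rank on each graded piece. So these elements are regular in $\fh_0$. Hence $S$ is a Kostant slice of $\fh_0$, and the fibers are cosets of centralizers in $H_0$ of regular elements.
\end{proof}

From now on let $r\geq1$, and let $d$ be rational with $0\leq d<r$. For $Y\in\fh_d$, the semisimple part $Y_s$ also lies in $\fh_d$. Its centralizer $H'$ is a graded group of the same rank as $H$. We mark the objects attached to it with a prime. We have $\fh=\fh'\oplus\fq$ with $\fq=[Y_s,\fh]$, and $\ad Y:\fq_a\to\fq_{a+d}$ is bijective.

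\begin{lemma}\label{lemsplit}
\begin{enumerate}
\item Each connection in $\xi+Yt^d+\fL_{>d}$ is conjugate under $\cH_{>0}$ to one in $\xi+Yt^d+\fL'_{>d}$.
\item For $j=1,2$ let $\nabla_j\in\xi+Y_jt^d+\fL_{>d}$ commute with $(Y_j)_s$. If $g^{-1}\nabla_1g=\nabla_2$, then $\Ad(g)(Y_2)_s=(Y_1)_s$.
\end{enumerate}
In particular, for a given $\nabla$ there is at most one $Y\in S$ such that $\nabla$ is conjugate into $\xi+Yt^d+\fL_{>d}$.
\end{lemma}
\begin{proof}
(1) Let $a>0$ and $X\in\fq_a$. Since $d<r$, conjugation by $\exp(Xt^a)$ adds $[Y,X]$ to the coefficient of $t^{a+d}$ and leaves the lower coefficients unchanged. So the components in $\fq$ can be removed successively.

(2) Write $\nabla_j=\xi+A_j$ and choose a faithful representation of $H$. Let $\varphi$ be a nonzero block of $g$, mapping an eigenspace of $(Y_2)_s$ to an eigenspace of $(Y_1)_s$. Then $\xi(\varphi)+A_1\varphi-\varphi A_2=0$. Since $d<r$, the leading coefficient $\varphi_0$ satisfies $Y_1\varphi_0=\varphi_0Y_2$. So the two eigenvalues agree.

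The last assertion holds because invariant polynomials separate the points of $S$.
\end{proof}

For $Y\in\fh_d$ we define
\begin{align*}
X(\nabla,Y,d)&=\{g\in\cH/\cH_{>0}\mid g^{-1}\nabla g\in\xi+Yt^d+\fL_{>d}\},\\
n(Y,d)&=\dim\fh_0-\sum_{-d\leq a\leq0}\rk(\ad Y|_{\fh_a}).
\end{align*}

\begin{prop}\label{propwalk}
Let $Y\in\fh_d$ be regular in $\fh$. If $X(\nabla,Y,d)$ is nonempty, it has uniform dimension
$$\tfrac12\bigl(c(\nabla)-r\rk H+n(Y,d)\bigr).$$
\end{prop}
\begin{proof}
We use induction on $\dim H$.

{\bf Claim 1.} The proposition holds if $Y_s$ is not central.

By Lemma \ref{lemsplit}(1) we may assume $\nabla\in\xi+Yt^d+\fL'_{>d}$. Write $\nabla'$ for the same operator, viewed as a connection for $H'$. By both parts of the lemma, the map $X(\nabla',Y,d)\to X(\nabla,Y,d)$ is bijective. The operator $\nabla$ is injective on the series with coefficients in $\fq$, and it maps those of order $\geq0$ onto those of order $\geq d$. Therefore
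$$c(\nabla)-c(\nabla')=\sum_{0\leq a<d}\dim\fq_a=\sum_{-d\leq a<0}\dim\fq_a=n'(Y,d)-n(Y,d).$$
The claim follows from the induction hypothesis for $H'$.

If $Y_s$ is central, we may subtract $Y_st^d$ from $\nabla$ without changing either side of the formula. So assume that $Y=f$ is regular nilpotent, and choose $e$ and $\lambda$ as above. For rational $s$ with $0\leq s<r-d$, shear by $s\lambda$. Let $X^s$ and $n^s$ be the set and the number attached to $(f,d+s)$ for the sheared grading and connection.

In terms of the original grading, the Lie algebra of the sheared group $\cH_{>0}$ is spanned by the $\fh_{a,k}t^a$ with $a+sk>0$. The sheared coset is $\xi+ft^d$ plus the span of the $\fh_{a,k}t^a$ with $a+s(k-1)>d$. This span contains the correction term $st^r\lambda$. Call $s$ \emph{critical} if one of these two inequalities changes at $s$ for some nonzero $\fh_{a,k}$. The critical values are rational and form a discrete set. We use a second induction on the number of critical values in $(0,r-d)$. Let $s_1$ be the smallest of them, or $s_1=r-d$ if there is none.

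Choose a nondegenerate symmetric form on $\fh$ that is invariant under $H$ and $\theta$. Up to sign, it makes the maps
\begin{equation}\label{eqdual}
\ad f:\fh_{a,k}\to\fh_{a+d,k+1}\qquad\text{and}\qquad\ad f:\fh_{-a-d,-k-1}\to\fh_{-a,-k}
\end{equation}
dual to each other. The sum in $n^s$ runs over the $\fh_{a,k}$ with $-d-s\leq a+sk\leq0$, and by duality this range only changes at critical values. So $X^s$ and $n^s$ are constant for $0<s<s_1$. Fix such an $s$.

{\bf Claim 2.} Let $z$ be the dimension of the kernel of $\ad f$ on $\fh_{0,>0}$. Then $X^0$ maps onto $X^s$ with fibers of dimension $z$, and $n^0-n^s=2z$.

The set $X^s$ is defined by the group $U^+\cH_{>0}$ and the coset $\xi+(f+\fh_{d,>1})t^d+\fL_{>d}$. The map $\ad f:\fh_{0,>0}\to\fh_{d,>1}$ is surjective, and orbits of unipotent groups on affine spaces are closed. So $U^+$ acts transitively on $f+\fh_{d,>1}$, with stabilizer of dimension $z$. This proves the first assertion.

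In passing from $n^0$ to $n^s$, the term $\dim\fh_0$ decreases by $2\dim\fh_{0,>0}$. The sum loses the ranks of $\ad f$ on $\fh_{0,>0}$ and on $\fh_{-d,<-1}$. By (\ref{eqdual}) both are equal to $\dim\fh_{0,>0}-z$. This proves the claim.

It remains to prove the formula for $X^s$. For this we shear by $s_1\lambda$. From now on all notation refers to the resulting grading and connection, and we put $d_1=d+s_1$.

{\bf Claim 3.} We have $n^s=n(f,d_1)$, and the set
$$\widetilde X=\{g\in\cH/\cH_{>0}\mid g^{-1}\nabla g\in\xi+St^{d_1}+\fL_{>d_1}\}$$
maps bijectively onto $X^s$.

Now $X^s$ is defined by the group $U^-\cH_{>0}$ and the coset $\xi+(f+\fh_{d_1,\leq0})t^{d_1}+\fL_{>d_1}$. This is also true for $d_1=r$, because $\lambda\in\fh_{r,0}$. So the bijection follows from (\ref{eqkos}). In passing from $n(f,d_1)$ to $n^s$, the term $\dim\fh_0$ decreases by $2\dim\fh_{0,<0}$. The sum loses the ranks of $\ad f$ on $\fh_{0,<0}$ and on $\fh_{-d_1,\geq0}$. As $\ad f$ is injective on the negative weight spaces, both are equal to $\dim\fh_{0,<0}$ by (\ref{eqdual}). This proves the claim.

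{\bf Case 1:} $d_1<r$. By Lemma \ref{lemsplit} we have $\widetilde X=X(\nabla,Y_1,d_1)$ for a single $Y_1\in S$. As in the proof of Lemma \ref{lemslice}, all regular elements of $\fh$ in $\fh_{d_1}$ have the same rank on each graded piece. Hence $n(Y_1,d_1)=n(f,d_1)$. If $(Y_1)_s$ is not central, Claim 1 applies. Otherwise $Y_1-(Y_1)_s$ is a nilpotent element of $S$, hence equal to $f$. After subtracting the central term, the second induction hypothesis applies.

{\bf Case 2:} $d_1=r$. Then $\nabla_0=t^{-r}\nabla$ is a connection of order $0$, and $\widetilde X=X_S(\nabla_0)$. By Lemmas \ref{lemreg}, \ref{lemr0} and \ref{lemslice}, this set has uniform dimension $\frac12(h(\nabla_0)+\rk H_0)$. This is the asserted value, since
\begin{align*}
c(\nabla)&=c(\nabla_0)+r\dim\fh=h(\nabla_0)+r\dim\fh,\\
n(f,r)&=\rk H_0-r(\dim\fh-\rk H).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
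By Lemma \ref{lemr0} we may assume $r\geq1$. The automorphism $\theta$ fixes a Borel subgroup of $H$ and a maximal torus in it, which we may take to contain $T_0$. For an orbit of $j$ simple roots, $\theta^j$ acts on the corresponding root spaces by a root of unity. The different orbits restrict to linearly independent characters of $T_0$. So after shearing we may assume that all these roots of unity are $1$. Then $\fh_0$ contains a regular nilpotent element $f$ of $\fh$.

By Lemmas \ref{lemreg} and \ref{lemslice}, the dimension of $X_S(\nabla)$ exceeds that of $X(\nabla)$ by $\rk H_0$ in each component. By Lemma \ref{lemsplit} we have $X_S(\nabla)=X(\nabla,Y,0)$ for one $Y\in S$. As $n(Y,0)=\rk H_0$, the theorem follows from Proposition \ref{propwalk}.
\end{proof}

\section{The fixed points of $b\sigma$}

We now return to $G$ and $\sigma$. Let $\cF$ be the neutral component of $G(L)/I$.

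\begin{prop}\label{propfix}
Let $G$ be adjoint, $\tau\in\Omega$ and $b\in I\tau$. Then $c(b)$ and $c(\sigma)$ are finite, and $X_\tau(b)\cap\cF$ has dimension
$$\delta=\tfrac12\bigl(c(b)-(c(\sigma)-1)\rk G-\dim\ft^\tau\bigr).$$
If $(\tau,\Sigma,u)$ is a standard triple, then $\dim(X_{u\tau}(b)\cap\cF)=\ell(u)+\delta$.
\end{prop}
\begin{proof}
We identify $\cF$ with the set of Iwahori subgroups of $G(L)$. Then $X_\tau(b)\cap\cF$ is the fixed point set of $\gamma=b\sigma$. This element lies in the pro-algebraic group $\widetilde I=I\Omega\rtimes\Aut(\cO)$. That group is the semidirect product of a pro-unipotent group $\widetilde I^+$ with an algebraic group $R$. Here $R$ is generated by $T$, the loop rotations, and the representatives $nt^\eta$ of elements of $\Omega$ with $n\in N_G(T)(\C)$ and $\eta\in X_*(T)$.

Let $\Gamma$ be the Zariski closure of $\gamma^\Z$ in $\widetilde I$. By the Jordan decomposition it is the product of a diagonalizable algebraic group and a unipotent group of dimension at most one. As $\Gamma^\circ$ is divisible, the coset $\gamma\Gamma^\circ$ contains an element $\gamma_0$ of finite order. Choose $\nabla\in\Lie\Gamma$ such that $\exp(\C\nabla)$ is Zariski dense in $\Gamma^\circ$. Then $\cF^\gamma$ is the zero set of $\nabla$ on $\cF^{\gamma_0}$. Since $\sigma$ has infinite order, the derivation of $L$ underlying $\nabla$ is nonzero.

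The elements of $I\gamma_0$ of a given finite order form finitely many conjugacy classes under $I$. Indeed, this is clear modulo the pro-unipotent radical of $I$, and a finite group has trivial first cohomology in a pro-unipotent group over $\C$. So $G(L)^{\gamma_0}$ has finitely many orbits on $\cF^{\gamma_0}$, and its identity component has countably many.

{\bf Claim.} If an orbit of this identity component meets $\cF^\gamma$, then the intersection and its image in $G(L)/P_\Sigma$ both have dimension $\delta$.

After conjugating $\gamma$ under $G(L)$, we may assume that the intersection contains $I$. After a further conjugation under $\widetilde I^+$, which includes a change of the coordinate $t$, we may assume $\gamma_0\in R$. Neither step changes $\tau$, $c(b)$ or $c(\sigma)$.

Let $p\in X_*(T)_\Q$ be the barycenter of the base alcove. We choose its sign so that $\fg_\alpha t^n\subset\Lie I$ if and only if $\langle\alpha,p\rangle+n>0$. Let $v=t^{1/l}$, where $lp$ is integral. Let $\Theta$ be the finite abelian group generated by $\mathrm{Gal}(\C((v))/L)$ and a lift of $\gamma_0$. Thus $G(L)^{\gamma_0}=G(\C((v)))^\Theta$.

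Now conjugate by $t^p$. Since $\Omega$ fixes the barycenter, $\Theta$ becomes a subgroup of $G(\C)\times\C^\times$, where $\C^\times$ rotates $v$. The group $\Theta_0=\Theta\cap G(\C)$ embeds into $\langle\gamma_0\rangle$, so it is cyclic. Hence the connected centralizer $H$ of $\Theta_0$ has the same rank as $G$. The quotient $\Theta/\Theta_0$ is the Galois group of $\C((v))$ over $L_0=L^{\gamma_0}=\C((t_0))$, where $t_0$ is a power of $v$. Its action makes $H$ a graded group. The loop group $\cH$ of $H$ over $L_0$ has the same identity component as $G(L)^{\gamma_0}$.

No root takes an integer value on $p$. Therefore $\fh_0=\ft^\tau$, and $\cI$ has finite index in $\cH\cap I$. The operator $\nabla$ commutes with $\gamma_0$. After division by a unit of $\C[[t_0]]$, it is thus a connection for $\cH$ of some order $r\geq0$.

Each lattice $t^{-n}\Lie I$ is an inverse limit of finite-dimensional representations of $\Gamma$. In such a representation, the kernel and cokernel of $\gamma-1$ are the invariants and coinvariants of $\Gamma$. These are also the kernel and cokernel of $\nabla$ on the $\gamma_0$-invariants. The same holds for the action of $\Gamma$ on $\cO$. Passing to the limit, we get
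\begin{equation}\label{eqc}
c(b)=c(\nabla),\qquad\dim\fg(L)^\Phi=h(\nabla),\qquad c(\sigma)=r+1.
\end{equation}
Theorem \ref{thm3} now shows that the intersection has dimension $\delta$.

Let $p_\Sigma$ be the barycenter of the facet of $P_\Sigma$. It is fixed by $\tau$, so $p_\Sigma-p$ is a rational cocharacter of $H_0$. Conjugation by $t^{p_\Sigma-p}$ is a shearing after which $\cP$ has finite index in $\cH\cap P_\Sigma$. The assertion about the image follows from Lemma \ref{lemreg}, and the claim is proved.

The claim gives $\dim\cF^\gamma=\delta$. Both $\cF^\gamma$ and $X_{u\tau}(b)\cap\cF$ map to the variety of $\gamma$-stable parahoric subgroups of type $\Sigma$. Their fibers are the varieties $Y_1$ and $Y_u$ of Lemma \ref{lemfin}, for the automorphism of the reductive quotient induced by $\gamma$. The first part of that lemma gives $\dim(X_{u\tau}(b)\cap\cF)\leq\ell(u)+\delta$. By the claim, the base has dimension $\delta$. So $Y_1$ is finite over a subset of dimension $\delta$, and the second part gives equality.
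\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Corollary \ref{korst} we may take for $b'$ a representative of a straight element. We use induction on $\ell(w)$. By Theorem \ref{known}(1) and Lemma \ref{lemdl} it suffices to treat $w=ux$ for a standard triple. If $b$ does not have the invariants of $x$, both varieties are empty, by Lemma \ref{lemhn}(1) and Theorem \ref{known}(3).

Otherwise we may assume $b\in I_Mx$, and then $\dim X_w(b)=\dim X^M_w(b)$ by Lemma \ref{lemhn}(2). Right multiplication by an element of length zero for $M$ moves any component of $M(L)/I_M$ to the neutral one. It replaces $\Sigma$ and $u$ by conjugates and changes neither $x$ nor $\ell(u)$. On the neutral component we may pass to the adjoint group of $M$ and apply Proposition \ref{propfix}.

The center of $M$, of dimension $z$ say, contributes $zc(\sigma)$ to $c(b)$, and $z$ to both $\rk G$ and $\dim\ft^x$. These contributions cancel in the expression for $\delta$. Hence
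$$\dim X_w(b)=\ell(u)+\tfrac12\bigl(c(b)-c(\sigma)\rk G+\rk G-\dim\ft^x\bigr).$$
By Theorem \ref{known}(3) this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The inverse image of $X_\mu(b)$ in $G(L)/I$ is the union of the $X_w(b)$ with $w\in Wt^\mu W$, and the fibers are flag varieties of $G$. The same holds for $X'_\mu(b')$. So Theorem \ref{thm2} remains true with $\mu$ in place of $w$. Theorem \ref{known}(4) completes the proof.
\end{proof}

\begin{kor}\label{korq}
Let $\sigma(t)=qt$, where $q$ is not a root of unity. If $X_\mu(b)$ is nonempty, then
$$\dim X_\mu(b)=\langle\rho,\mu-\nu\rangle+\tfrac12\bigl(\dim_\C\fg(L)^\Phi-\rk G\bigr).$$
\end{kor}
\begin{proof}
Here $c(\sigma)=1$, so $r=0$ in (\ref{eqc}). By Lemma \ref{lemr0} we get $c(b)=\dim\fg(L)^\Phi$.
\end{proof}

For $G=GL_n$, the space $\fg(L)^\Phi$ is the endomorphism algebra of the $q$-difference module defined by $b$.

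\begin{ex}
Let $\sigma(t)=t/(1+t)$, so that $c(\sigma)=2$. Let $G=GL_2$ and $b=\mathrm{diag}(a,1)$ with $a=a_0+a_1t+\dotsb\in\cO^\times$. If $a_0\neq1$, then $a\sigma-1$ is bijective on every lattice in $L$. If $a_0=1$, it maps $t^n$ to $(a_1-n)t^{n+1}$ plus higher terms. For $\mu=(m,-m)$ with $m\geq0$ we obtain
$$\dim X_\mu(b)=\begin{cases}m&\text{if }a_0\neq1,\\ m+1&\text{if }a_0=1\text{ and }a_1\notin\Z,\\ m+2&\text{if }a_0=1\text{ and }a_1\in\Z.\end{cases}$$
In all three cases $\kappa(b)$ and $\nu$ are zero.
\end{ex}

\section{Irreducible components}

For the Frobenius, $X'_\mu(b')$ is equidimensional, and the centralizer of $b'$ has finitely many orbits on its irreducible components. Neither property carries over to our setting.

\begin{ex}
Let $\sigma(t)=qt$, $b=1$ and $\mu=0$, and assume that $G$ is not a torus. The powers of $q$ are Zariski dense in $\C^\times$, so $X_0(1)$ is the fixed point set of all loop rotations. It is the disjoint union of the orbits $G(\C)t^\lambda K/K$ for dominant $\lambda$. Each orbit is the partial flag variety of $G$ determined by $\lambda$. For $\lambda=0$ it is a point. For the infinitely many regular $\lambda$ it has dimension $\frac12(\dim G-\rk G)$, in agreement with Corollary \ref{korq}. The $\sigma$-centralizer of $b$ is $G(\C)$, and it preserves each of these components.
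\end{ex}

\end{document}
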